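\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

\title{A sharp solvability condition for the (2+1)-dimensional generalized Camassa-Holm hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for the (2+1)-dimensional generalized Camassa-Holm (2dgCH) hierarchy, whose cubic and quadratic terms have coefficients $k_1$ and $k_2$. For smooth data with compact support in $x$, every member of the hierarchy is shown to be locally well-posed if, on each line $y=\mathrm{const}$, at least one of $m$ and $k_1m+k_2$ does not change sign. This condition is sharp: generic data that violate it have no solution on any time interval.
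\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}
\begin{equation}
m_t+2mu_x+m_xu=0,\qquad m=u-u_{xx},
\end{equation}
is the best known integrable equation with peaked solitons. It belongs, together with the cubic equation of \cite{OR,Q}, to the generalized CH (gCH) family
\begin{equation}
m_t=\tfrac12k_1\left[m(u^2-u_x^2)\right]_x+\tfrac12k_2(2mu_x+m_xu),\qquad m=u-u_{xx},
\label{gCH}
\end{equation}
which goes back to Fokas and Fuchssteiner \cite{Fo,Fu}. A Lax pair and peakon solutions of (\ref{gCH}) are given in \cite{XQL}.

Several integrable extensions to (2+1)-dimensions are known. Est\'evez and Prada \cite{EP} treated the CH hierarchy, and Est\'evez \cite{E} the cubic one. Both have non-isospectral Lax pairs of the kind familiar from breaking soliton equations \cite{Bo}. For the CH case, Ivanov \cite{Iv} derived linear equations for the scattering data and constructed peakons, assuming that the eigenvalues depend on neither $y$ nor $t$. Xia and Qiao \cite{XQ} combined the two nonlinearities in the 2dgCH equation
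\begin{equation}
m_t=k_1\left[m\partial_x^{-1}mb_x\right]_x+\tfrac12k_2(2mb_x+m_xb),\qquad m_y=b_x-b_{xxx},
\label{2d}
\end{equation}
and in a hierarchy built on it, and they gave peakon solutions and a Lax triad. The triad describes the special solutions whose dependence on $y$ is itself governed by (\ref{gCH}), so it does not allow $m(x,y,0)$ to be prescribed. The Cauchy problem has been studied for two-dimensional CH equations of other types \cite{KWZ,LYZ}, but we know of no published existence or uniqueness theorem for (\ref{2d}), even when $k_1=0$. The difficulty is that the right-hand side loses a derivative in $y$ through an operator that is nonlocal in $x$.

In this paper, we use a Lax pair equivalent to the 2dgCH hierarchy to decide when its Cauchy problem is solvable. The answer is the following condition on the initial value $m_0$:
\begin{equation}
\begin{array}{c}
\text{for every $y$, at least one of the functions}\\
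m_0(\cdot,y)\ \text{ and }\ k_1m_0(\cdot,y)+k_2\ \text{ does not change sign.}
\end{array}
\tag{S}
\end{equation}
Under (S), every member of the hierarchy is locally well-posed in $C^\infty$ (Theorem \ref{T1}). When (S) fails, there is generically no solution at all (Theorem \ref{T2}).

The existence proof uses the $\bar\partial$-dressing method \cite{ZM}. Non-analytic extensions in the spectral parameter were combined with $\bar\partial$-problems in \cite{MM}; here it is the variable $y$ that is extended. The non-existence proof uses Krein's mechanism, by which colliding eigenvalues of opposite type leave the real axis \cite{YS}, and the analyticity that an elliptic equation forces on its data, as in Hadamard's examples and in \cite{Me}.

The paper is organized as follows. Section 2 describes the hierarchy and its Lax representation. Section 3 proves well-posedness under (S), and section 4 proves generic non-existence without it. Section 5 contains conclusions and open questions.

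\section{Overviews}

\subsection{The gCH hierarchy in (2+1)-dimensions}

Let $k_1,k_2$ be real and not both zero, and put $n=k_1m+k_2$. The Lenard operators of \cite{XQ} are
\[
J=k_1\partial_xm\partial_x^{-1}m\partial_x+\tfrac12k_2(\partial_xm+m\partial_x),\qquad K=\partial_x-\partial_x^3 .
\]
We take $\partial_x^{-1}=\int_{-\infty}^x$. For a continuous function $f$ with compact support in $x$, define
\begin{equation}
\beta=\tfrac12e^{-|x|}*f,\qquad w=\partial_x^{-1}\left[(k_1m+\tfrac12k_2)\beta\right].
\label{bw}
\end{equation}
Then $b=\partial_x^{-1}\beta$ is the only bounded solution of $Kb=f$ that vanishes at $-\infty$, and
\begin{equation}
\mathcal Rf:=JK^{-1}f=wm_x+mn\beta
\label{rec}
\end{equation}
again has compact support. The Cauchy problem for the 2dgCH hierarchy is
\begin{equation}
m_t=\mathcal R^{\ell}m_y,\qquad m|_{t=0}=m_0,\qquad \ell=1,2,\dots
\label{H}
\end{equation}
The case $\ell=1$ is (\ref{2d}), and $t$ is the time $t_{-(\ell+1)}$ of \cite{XQ}.

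By a \emph{solution} we mean a real $C^1$ solution that vanishes for large $|x|$, uniformly in $y$ and $t$. We call it \emph{smooth} if its derivatives of all orders exist and are bounded. The data are taken from the Fr\'echet space
\[
X_L=\{m_0\in C^\infty(\R^2,\R):\ \text{all derivatives are bounded, and $m_0=0$ for $|x|\ge L$}\},
\]
where $L>0$ is arbitrary. No decay in $y$ is required.

\subsection{Lax representation}

Put $\mu=\lambda^{-1}$, $D=\partial_t-\mu^{2\ell}\partial_y$ and $\sigma_3=\operatorname{diag}(1,-1)$, and let
\begin{equation}
U=\frac12\begin{pmatrix}0&me^x\\-ne^{-x}&0\end{pmatrix},\qquad
U'[f]=\frac12\begin{pmatrix}0&fe^x\\-k_1fe^{-x}&0\end{pmatrix}.
\label{U}
\end{equation}
The equation $\psi_x=\lambda U\psi$ is the spectral problem of \cite{XQ} after the gauge transformation $e^{x\sigma_3/2}$. With $\beta,w$ as in (\ref{bw}) and $v=\frac12k_2\beta-w$, set
\[
V[f]=\lambda wU+\tfrac12v\sigma_3+\mu B,\qquad
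B=-\frac12\begin{pmatrix}0&(\beta-\beta_x)e^x\\k_1(\beta+\beta_x)e^{-x}&0\end{pmatrix}.
\]
From $\beta-\beta_{xx}=f$, (\ref{bw}) and (\ref{rec}) we get
\[
B_x=-U'[f],\qquad \tfrac12v_x\sigma_3=[U,B],\qquad (wU)_x+\tfrac12v[\sigma_3,U]=U'[\mathcal Rf].
\]
These three identities say that $V[f]_x-\lambda[U,V[f]]=\lambda U'[\mathcal Rf]-\mu U'[f]$. A telescoping sum now gives
\begin{equation}
V_x-\lambda[U,V]=\lambda U'[\mathcal R^\ell m_y]-\lambda\mu^{2\ell}U_y,\qquad
V=\sum_{j=0}^{\ell-1}\mu^{2(\ell-1-j)}V[\mathcal R^jm_y].
\label{V}
\end{equation}

Let $x_0(y,t)$ lie strictly to the left of the support of $m$. A matrix $\lambda wU+\sum_{j=0}^{2\ell-1}\mu^jV_j$ on $x\ge x_0$, with scalar $w$, is called \emph{admissible} if $w$ is bounded, each $V_j$ is strictly lower triangular at $x_0$, and $(V_j)_{21}\to0$ as $x\to+\infty$. The matrix (\ref{V}) is admissible. Indeed, to the left of the support we have $\beta=\beta_x$ and $v=0$, and to the right we have $\beta=-\beta_x$.

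\begin{proposition}\label{P1}
A $C^1$ function $m$ with compact support in $x$ satisfies $m_t=\mathcal R^\ell m_y$ if and only if
\begin{equation}
\lambda DU=\hat V_x-\lambda[U,\hat V]
\label{zc}
\end{equation}
holds on $x\ge x_0$ for some admissible $\hat V$. This is the compatibility condition of $\psi_x=\lambda U\psi$ and $D\psi=\hat V\psi$.
\end{proposition}

\begin{proof}
For a solution, take $\hat V=V$. Conversely, assume (\ref{zc}) and write
\[
Z=\hat V-V=\lambda\zeta U+\textstyle\sum_j\mu^jZ_j,\qquad F=m_t-\mathcal R^\ell m_y.
\]
Then $Z_x-\lambda[U,Z]=\lambda U'[F]$. The coefficient of $\mu^j$ gives $Z_{j,x}=[U,Z_{j+1}]$, with $Z_{2\ell}=0$. By descending induction, each $Z_j$ is constant in $x$, and hence zero by the conditions at the two ends. The coefficient of $\lambda$ then gives
\[
F=(\zeta m)_x+\zeta m,\qquad k_1F=(\zeta n)_x-\zeta n,
\]
so that $k_2\zeta_x=(2k_1m+k_2)\zeta$. If $k_2\ne0$, then $\zeta$ is a multiple of $e^x$ for large $x$, and boundedness forces $\zeta\equiv0$. If $k_2=0$, then $\zeta m=0$. In both cases $F=0$.
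\end{proof}

{\bf Remark 1.} Pairs of this form are known for $k_1=0$ and for $k_2=0$ \cite{EP,E,Iv}. We need the converse statement, with its boundary conditions, because it identifies the constants of integration in (\ref{H}).

\section{Smooth solutions to the 2dgCH hierarchy}

\begin{theorem}\label{T1}
Let $\ell\ge1$, and let $\mathcal B$ be a bounded subset of $X_L$ whose elements satisfy {\rm(S)}. There is $T>0$ such that (\ref{H}) has a smooth solution on $\R^2\times[-T,T]$ for every $m_0\in\mathcal B$. A smooth solution with such data is unique on any time interval containing $0$. The solution depends continuously on $m_0\in\mathcal B$, for the uniform convergence of all derivatives.
\end{theorem}

\subsection{An estimate for the spectral problem}

As in the string form of the CH spectral problem \cite{BSS}, we pass to a finite interval. Put $\xi=-e^{-x}$ and $\alpha=-e^{L+1}$. For $\psi=(\varphi,\chi)^T$ consider
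\begin{equation}
\psi_\xi=\lambda N\psi,\qquad N=\begin{pmatrix}0&g\\-h&0\end{pmatrix},\qquad \varphi(\alpha)=0,\quad\chi(0)=0.
\label{sp}
\end{equation}
The data correspond to the matrix $N_0$ with $g_0=m_0/(2\xi^2)$ and $h_0=n_0/2$, where $n_0=k_1m_0+k_2$. It is smooth on $[\alpha,0]\times\R$. Below we also allow complex $g,h$.

Let $\psi^\pm$ solve the differential equation with $\psi^-(\alpha)=(0,1)^T$ and $\psi^+(0)=(1,0)^T$. Set
\[
a=\det(\psi^+,\psi^-)=\chi^-(0),\qquad \Psi[N]=(\psi^+/a,\ \psi^-).
\]
The function $a$ is even and entire in $\lambda$, $a=1$ at $\lambda=0$, and its zeros are the eigenvalues. The matrix $\Psi[N]$ has determinant $1$. It is lower triangular with unit diagonal at $\alpha$, and upper triangular at $0$.

If $a\ne0$ and $F$ is traceless, let $Z=\G F$ be the solution of
\begin{equation}
Z_\xi=\lambda[N,Z]+F,\qquad
\begin{array}{l}Z(\alpha)\text{ strictly lower triangular},\\ Z(0)\text{ upper triangular}.\end{array}
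\label{G}
\end{equation}
It exists and is unique. Indeed, with $\Psi=\Psi[N]$, the entries $11$ and $12$ of the traceless matrix $\Psi^{-1}Z\Psi$ are obtained by integrating those of $\Psi^{-1}F\Psi$ from $\alpha$, and the entry $21$ by integrating from $0$. This formula gives
\begin{equation}
\sup|\G F|\le C\Gamma^2\sup|F|,\qquad \Gamma=\sup_{\xi'\le\xi}\frac{|\psi^-(\xi')|\,|\psi^+(\xi)|}{|a|}.
\label{Gam}
\end{equation}
Under a variation of $N$ at fixed $\lambda$,
\begin{equation}
(\delta\Psi)\Psi^{-1}=\G(\lambda\,\delta N),
\label{var}
\end{equation}
since both sides solve the same problem (\ref{G}).

We call a real $N$ \emph{definite with constant $C_0$} if $|g|,|h|\le C_0$ and there is a $C^1$ function $\omega:[\alpha,0]\to[0,1]$ with $|\omega'|\le C_0$ such that, after interchanging $g$ and $h$ if necessary,
\begin{equation}
\text{neither $h$ nor $\omega g$ changes sign, and $|h|\ge1/C_0$ wherever $\omega<1$.}
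\label{def}
\end{equation}
For $m_0\in\mathcal B$, the matrix $N_0(\cdot,y)$ is definite with a constant independent of $y$ and $m_0$. If $k_1=0$, take $\omega=0$. If $k_2=0$, take $\omega=1$. Otherwise put $s=-k_1m_0/k_2$, so that $n_0=k_2(1-s)$. Condition (S) says that, for each $y$, either $s\le1$ for all $x$ or $s\ge0$ for all $x$. Fix a smooth $\omega_0:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. In the first case take $\omega=\omega_0(s)$. In the second, take $\omega=1-\omega_0(s)$ and interchange $g$ and $h$.

From now on, $d=|\Imag\mu^2|$.

\begin{lemma}\label{L1}
Given $C_0$ and $R$, there are $c,C>0$ with the following property. Let $|\mu|\le R$ and $d>0$, and let a complex $N$ be within $cd$, in the supremum norm, of a matrix that is definite with constant $C_0$. Then $a\neq0$ and $\sup|\G F|\le Cd^{-4}\sup|F|$.
\end{lemma}

\begin{proof}
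Write $\|\cdot\|$ for the $L^2$ norm and put $\Lambda=|\mu|/d$, so that $\Lambda\ge|\lambda|\ge1/R$.

First let $N$ itself be definite. Reflecting the interval and exchanging $\varphi$ with $\chi$ interchanges $g$ and $h$, so we may assume (\ref{def}) as written. Let $\psi_\xi=\lambda N\psi+f$, with the boundary conditions of (\ref{sp}). Then
\begin{equation}
(\varphi\bar\chi)_\xi=\lambda g|\chi|^2-\bar\lambda h|\varphi|^2+f_1\bar\chi+\varphi\bar f_2 .
\label{en}
\end{equation}
Put $E^2=\int|h||\varphi|^2$ and $A^2=\Lambda\|f\|\|\psi\|+\|f\|^2$. Integrate (\ref{en}), multiply by $\bar\lambda$ and take imaginary parts. Since $|\Imag\lambda^2|=|\lambda|^4d$, we get $|\lambda|E\le A$. The equation for $\chi$ then gives $\sup|\chi|\le CA$.

Next multiply (\ref{en}) by $\omega$ and integrate. We have $|h|\ge1/C_0$ wherever $\omega'\ne0$, so
\[
|\lambda|^2\int\omega|g||\chi|^2\le|\lambda|^2E^2+C|\lambda|E\sup|\chi|+|\lambda|\|f\|\|\psi\|\le CA^2 .
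\]
Integrating $(\omega\varphi)_\xi=\omega'\varphi+\lambda\omega g\chi+\omega f_1$ from $\alpha$ gives $\sup|\omega\varphi|\le CA$. Also $\|(1-\omega)\varphi\|\le CE\le CA$. Thus $\|\psi\|\le CA$, and therefore
\begin{equation}
\|\psi\|\le C\Lambda\|f\| .
\label{res}
\end{equation}

A change of $N$ by at most $cd$ changes $\lambda N$ by at most $c/\Lambda$. For small $c$, (\ref{res}) therefore persists, with $2C$ in place of $C$. In particular $a\ne0$.

Let $G$ be the Green operator $f\mapsto\psi$. The supremum of its kernel is $\Gamma$. The Green operator $G_0$ for $\lambda=0$ has a bounded kernel, and
\[
G=G_0+\lambda G_0NG_0+\lambda^2G_0NGNG_0 .
\]
Hence $\Gamma\le C|\lambda|^2\Lambda\le Cd^{-2}$, where we used $|\lambda|\le d^{-1/2}$ and $d\le R^2$. Now apply (\ref{Gam}).
\end{proof}

\subsection{Existence}

The operator $D$ annihilates $y+t\mu^{2\ell}$, which suggests evaluating the data at this complex point. All constants in this subsection are uniform over $\mathcal B$.

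\emph{Step 1: extension of the data.} Let $\kappa$ be a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $Y=y+i\eta$ put
\[
\tilde N_0(\xi,Y)=\sum_{k\ge0}\kappa(\eta/\epsilon_k)\frac{(i\eta)^k}{k!}\partial_y^kN_0(\xi,y).
\]
If $\epsilon_k\to0$ fast enough, this is an almost analytic extension of $N_0$ (Borel's construction, see \cite[Chapter 8]{DS}). That is, all derivatives of $\tilde N_0$ are bounded, and all derivatives of $\partial_{\bar Y}\tilde N_0$ are $O(|\eta|^k)$ for every $k$. Moreover $\tilde N_0(\xi,\bar Y)=\overline{\tilde N_0(\xi,Y)}$.

Choose $R$ so large that $a$ is close to $1$ whenever $|\mu|\ge R/2$ and $|N|\le\sup|\tilde N_0|$. In that region $\Psi[N]=I+O(1/\mu)$. Define
\[
N^\sharp=\tilde N_0\bigl(\xi,\ y+t\mu^{2\ell}\kappa(|\mu|/R)\bigr),\qquad \Psi^\sharp=\Psi[N^\sharp].
\]
For $|\mu|\le R$ we have $|\Imag\mu^{2\ell}|\le Cd$, so $N^\sharp$ is within $C|t|d$ of the definite matrix $N_0(\xi,y+t\Real\mu^{2\ell})$. Thus Lemma \ref{L1} applies for $|t|\le T$ if $T$ is small. Then $\Psi^\sharp$ is defined on the dense open set
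\[
\Omega=\{\mu:\ d>0\ \text{ or }\ |\mu|>R/2\}.
\]
Since $\Psi[N]$ is holomorphic in $\lambda$ and $N$, (\ref{var}) gives
\[
Q:=\Psi^\sharp_{\bar\mu}(\Psi^\sharp)^{-1}=\G(\lambda N^\sharp_{\bar\mu}),\qquad
P:=(D\Psi^\sharp)(\Psi^\sharp)^{-1}=\G(\lambda DN^\sharp).
\]
For $|\mu|\le R$,
\[
N^\sharp_{\bar\mu}=2\ell t\bar\mu^{2\ell-1}\partial_{\bar Y}\tilde N_0,\qquad
DN^\sharp=(\bar\mu^{2\ell}-\mu^{2\ell})\,\partial_{\bar Y}\tilde N_0 .
\]
These matrices and all their derivatives are $O(d^k)$ for every $k$.

The same is true of $Q$ and $P$. Indeed, if $Z=\G F$ and $\partial$ is a derivative in $y$, $t$, $\Real\mu$ or $\Imag\mu$, then
\[
\partial Z=\G\bigl(\partial F+[\partial(\lambda N^\sharp),Z]\bigr),
\]
and derivatives in $\xi$ are given by (\ref{G}). By Lemma \ref{L1} and $|\lambda|\le d^{-1/2}$, each derivative costs only a finite power of $1/d$.

Consequently $Q$ and $P$, extended by zero outside $\Omega$, are smooth for all $\mu\in\C$, with bounded derivatives on $|\mu|\le2R$. Furthermore $Q=0$ for $|\mu|\ge2R$ and for $t=0$. Hence $|Q|\le C|t|$.

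\emph{Step 2: dressing.} For small $T$, the equation
\begin{equation}
\Phi(\mu)=I-\frac1\pi\int_\C\frac{\Phi(\nu)Q(\nu)}{\mu-\nu}\,dA(\nu)
\label{dbar}
\end{equation}
has a unique bounded solution, given by its Neumann series. It satisfies $\Phi_{\bar\mu}=-\Phi Q$ and $\Phi=I+O(t)$. Differentiating (\ref{dbar}) shows that all derivatives of $\Phi$ in $(\xi,y,t)$ are bounded, and are $O(1/\mu)$ at infinity. By elliptic regularity, $\Phi$ is also smooth in $\mu$. Since $Q$ is traceless, Liouville's theorem gives $\det\Phi=1$.

The matrix $\Psi^\sharp$ has the symmetries
\[
\Psi^\sharp(-\mu)=\sigma_3\Psi^\sharp(\mu)\sigma_3,\qquad \Psi^\sharp(\bar\mu)=\overline{\Psi^\sharp(\mu)},
\]
and $\Phi$ inherits them by uniqueness. Therefore $\Phi|_{\mu=0}=e^{\rho\sigma_3/2}$, where $\rho(\xi,y,t)$ is real, has bounded derivatives and vanishes at $t=0$.

The product $\Psi=\Phi\Psi^\sharp$ is holomorphic on $\Omega$. Hence so are
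\[
\mu\Psi_\xi\Psi^{-1}=\mu\Phi_\xi\Phi^{-1}+\Phi N^\sharp\Phi^{-1},\qquad
(D\Psi)\Psi^{-1}=(D\Phi)\Phi^{-1}+\Phi P\Phi^{-1}.
\]
The right-hand sides are smooth on all of $\C$ and $\Omega$ is dense, so they are entire. The first is bounded, and so it equals its value $N$ at $\mu=0$. This matrix has the form (\ref{sp}), with
\begin{equation}
g=g_0e^{\rho},\qquad h=h_0e^{-\rho}.
\label{gh}
\end{equation}
The second is $O(\mu^{2\ell-1})$, so it is a polynomial $W$ in $\mu$ of degree at most $2\ell-1$.

At $\xi=\alpha$, the matrices $Q$ and $P$ are strictly lower triangular. By the Neumann series so is $\Phi-I$, and hence so is $W$. In the same way, $W$ is upper triangular at $\xi=0$. The compatibility of $\Psi_\xi=\lambda N\Psi$ and $D\Psi=W\Psi$ gives
\begin{equation}
\lambda DN=W_\xi-\lambda[N,W].
\label{zcL}
\end{equation}

\emph{Step 3: return to the variable $x$.} Define $\Xi(\xi,y,t)$ by
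\begin{equation}
\begin{array}{ll}
k_2\Xi_\xi=2h-2k_1g\,\Xi^2,\quad\Xi|_{\xi=0}=0,&\quad\text{if }k_2\ne0,\\[2pt]
\Xi=\xi e^{-\rho},&\quad\text{if }k_2=0.
\end{array}
\label{Xi}
\end{equation}
At $t=0$ we have $\Xi=\xi$. So for small $T$, the function $\Xi$ exists on $[\alpha,0]$, has bounded derivatives, and is $C^1$-close to $\xi$. Put
\begin{equation}
X=-\log(-\Xi),\qquad m(X,y,t)=2g\,\Xi^2/\Xi_\xi .
\label{m}
\end{equation}
We extend $m$ by zero to the left of $x_0=X(\alpha,y,t)$. Then $m$ has bounded derivatives, equals $m_0$ at $t=0$, and vanishes for $|x|\ge L+1$ if $T$ is small.

In both cases of (\ref{Xi}) we have $2h/\Xi_\xi=k_1m+k_2$. This means that $N=X_\xi U$, with $U$ given by (\ref{U}). In the variable $x=X$, equation (\ref{zcL}) therefore becomes (\ref{zc}) with
\begin{equation}
\hat V=W-\lambda X_tU+\mu^{2\ell-1}X_yU .
\label{VW}
\end{equation}
The derivatives $X_t$ and $X_y$ are bounded, because $\Xi/\xi$ is smooth and close to $1$. The matrix $U$ is strictly lower triangular at $x_0$ and tends to $0$ at $+\infty$. So $\hat V$ is admissible, and by Proposition \ref{P1}, $m$ solves (\ref{H}).

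\subsection{Uniqueness and continuous dependence}

Let $m$ be any smooth solution whose data satisfy (S). We first reverse Step 3. Let $w,\beta,v$ be the functions associated with $f=\mathcal R^{\ell-1}m_y$, and solve
\[
X_t=-w(X,y,t),\qquad X|_{t=0}=-\log(-\xi).
\]
By (\ref{rec}), along these curves $m$ and $n$ are multiplied by positive factors. Hence (S) holds at all times.

For large $x$, the function $w$ and the entries of $V$ are polynomials in $e^{-x}$. Therefore $\Xi=-e^{-X}$, the matrix $N=X_\xi U$, and the matrix $W$ defined by (\ref{VW}) with $\hat V=V$ are smooth up to $\xi=0$, with bounded derivatives. The term of order $\lambda$ in $W$ cancels. So $W$ is a polynomial in $\mu$, and it satisfies (\ref{zcL}) and the boundary conditions in (\ref{G}). Its constant term is $\frac12v\sigma_3$.

The coefficient of $\lambda$ in (\ref{zcL}) now gives (\ref{gh}), with $\rho=\int_0^tv\,dt$. In particular $N$ is definite, with a constant independent of $y$ and $t$. Formulas (\ref{Xi}) and (\ref{m}) also hold; for $k_2=0$, use $v=-w$. Thus $N$ and $W$ determine $m$.

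Now let $N_1,N_2$ come from two smooth solutions with the same data. Choose $R$ so large that $\Psi[N_1]$ and $\Psi[N_2]$ are close to $I$ for $|\mu|\ge R$. Fix $y$, a small $t$, and $\mu$ with $|\mu|\le R$ and $d>0$. For $\tau$ between $0$ and $t$, write $y+(t-\tau)\mu^{2\ell}=y'+i\eta$. For either solution put
\[
N^\tau=\sum_{k=0}^5\frac{(i\eta)^k}{k!}\partial_y^kN(\xi,y',\tau),
\]
and define $W^\tau$ from $W$ in the same way.

Since $|\eta|\le C|t|d$, Lemma \ref{L1} applies to $N^\tau$. This Taylor extension respects products and the Cauchy-Riemann equation up to errors $O(\eta^5)$. So (\ref{zcL}) implies
\[
\lambda\,\partial_\tau N^\tau=W^\tau_\xi-\lambda[N^\tau,W^\tau]+O(|\lambda|d^5).
\]
The matrix $W^\tau$ satisfies the boundary conditions in (\ref{G}) exactly. By (\ref{var}) and Lemma \ref{L1},
\[
\bigl(\partial_\tau\Psi[N^\tau]\bigr)\Psi[N^\tau]^{-1}=W^\tau+O(|\lambda|d).
\]
The right-hand side is bounded uniformly in $\mu$. By Gronwall's inequality, the unimodular matrix $\Psi[N^t]\Psi[N^0]^{-1}$ is also bounded uniformly in $\mu$.

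Here $N^t=N(\cdot,y,t)$, while $N^0$ is the same for both solutions. It follows that $\Psi[N_1]\Psi[N_2]^{-1}$, evaluated at $(\xi,y,t)$, is bounded on a dense subset of the $\mu$-plane. It is meromorphic for $\mu\ne0$ and tends to $I$ at infinity. Hence it is identically $I$, and $N_1=N_2$. Then $W=\G(\lambda DN)$ is also the same for both solutions, so they agree for small $t$. Since (S) persists, the set of times at which they agree is open and closed. This proves uniqueness.

Finally, let $m_0^k\to m_0$ in $\mathcal B$. The corresponding solutions are bounded in every $C^j$ norm. Suppose that they do not converge uniformly to the solution with data $m_0$. After suitable translations in $y$, the Arzel\`a-Ascoli theorem gives two different smooth solutions with the same data. These data satisfy (S), which is preserved under pointwise limits. This contradicts uniqueness. Interpolation then gives the uniform convergence of all derivatives, and Theorem \ref{T1} is proved. \qed

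\begin{corollary}
Problem (\ref{H}) has a unique local smooth solution in each of the following cases:
\begin{enumerate}
\item[(i)] $k_1=0$, and $m_0\in X_L$ is arbitrary;
\item[(ii)] $m_0\in X_L$ is nonnegative or nonpositive;
\item[(iii)] $m_0\in X_L$ and $|k_1|\sup|m_0|\le|k_2|$.
\end{enumerate}
\end{corollary}

\section{Non-solvable data for the 2dgCH hierarchy}

In this section $k_1\ne0$. Let $\mathcal U\subset X_L$ be the set of data that violate (S). It is nonempty and open.

\begin{theorem}\label{T2}
Let $\ell\ge1$. For all $m_0\in\mathcal U$ outside a meagre subset of $X_L$, there is no $T>0$ for which (\ref{H}) has a solution on $\R^2\times[0,T]$ with bounded derivatives up to order two.
\end{theorem}

We return to the variable $x$, and now write $g=\frac12me^x$ and $h=\frac12ne^{-x}$. Thus
\[
\varphi_x=\lambda g\chi,\qquad\chi_x=-\lambda h\varphi .
\]
As before, $\psi^-=(0,1)^T$ to the left of the support, $\psi^+(+\infty)=(1,0)^T$, and $a=\chi^-(+\infty)$.

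\subsection{Non-real eigenvalues}

\begin{lemma}\label{L2}
Let $m\in C^\infty(\R)$ be supported in $[-L,L]$, and suppose that both $m$ and $n$ change sign. Every $C^\infty$-neighborhood of $m$ contains a function $\hat m$, supported in $[-L,L]$, with the following properties:
\begin{enumerate}
\item[(i)] $a(\lambda;\hat m)$ has a simple zero $\lambda_0$ with $\lambda_0^{2\ell}\notin\R$;
\item[(ii)] $\partial_sa(\lambda_0;\hat m+sp)|_{s=0}\ne0$ for some real smooth $p$ supported in $[-L,L]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the signs of $k_1$ and $k_2$ replaces $a(\lambda)$ by $a(i\lambda)$. Changing the signs of $m$ and $k_2$ leaves $a$ unchanged. So we may assume $k_1>0$ and $k_2\ge0$.

Since $m$ is flat at $\pm L$, after a small perturbation it is supported in an interval $(-L,L')$ with $L'<L$. We then add a small positive multiple of a smooth function that is positive on $(-L,L')$, zero elsewhere, and equal to $1$ near the support of $m$. By Sard's theorem, we may thus assume that $m$ and $n$ have finitely many zeros in $(-L,L')$, all simple, and that $m>0$ near both ends of this interval. We may also assume $M:=\frac12\int m\ne0$.

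\medskip
\emph{Case 1: $k_2=0$.} After rescaling $\lambda$ and $\chi$ we may take $k_1=1$. The vector $e^{-x\sigma_3/2}\psi$ then solves the linear system with matrix
\[
-\tfrac12\sigma_3+\tfrac12\lambda m\mathcal J,\qquad \mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Let $\Real\lambda\to+\infty$ with $\Imag\lambda$ bounded. On an interval where $m\ne0$ almost everywhere, the transfer matrix of this system is $\exp(\frac12\lambda\mathcal J\int m)+o(1)$. Indeed, factoring out the rotation leaves a system with the bounded matrix $-\frac12\sigma_3\exp(\lambda\mathcal J\int^xm)$. The primitive of this matrix tends to $0$ uniformly, by the Riemann-Lebesgue lemma. An integration by parts shows that its transfer matrix tends to $I$.

Fix $0<\delta<L-L'$. Let $p_*$ be smooth, positive on $(L'+\delta,L)$ and zero elsewhere, with $\frac12\int p_*=1$. Take $\hat m=m-(M/k)p_*$, where $k$ is a large integer. We multiply the three transfer matrices; the middle one is $e^{-\delta\sigma_3/2}$. With $\nu=\lambda|M|/k$, the result is
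\begin{equation}
e^{L+\delta/2}a(\lambda;\hat m)=\sin k\nu\,\sin\nu+e^{\delta}\cos k\nu\,\cos\nu+o(1).
\label{trig}
\end{equation}
Divide the principal part by $\cos k\nu$ and let $k\to\infty$. It converges to $i\sin\nu+e^\delta\cos\nu$, locally uniformly in $\Imag\nu>0$. The limit has simple zeros where $e^{2i\nu}=-\tanh(\delta/2)$, and these points lie in the upper half-plane.

So for fixed large $k$, the principal part of (\ref{trig}) has a simple zero with $\Imag\nu>0$. This principal part is $2\pi$-periodic. By Rouch\'e's theorem, $a$ has a sequence of simple zeros whose real parts tend to $+\infty$ and whose imaginary parts tend to a positive limit. All but finitely many satisfy (i). Property (ii) holds with $p=\hat m$, because $a(\lambda;(1+s)\hat m)=a((1+s)\lambda;\hat m)$.

\medskip
\emph{Case 2: $k_2>0$.} The zeros of $m$ and $n$ divide $(-L,L')$ into intervals of two alternating kinds. On the \emph{wells} $I_0,\dots,I_q$, numbered from the left, $g$ and $h$ have the same sign. On the \emph{barriers} between them, $g<0<h$. The common sign is positive on $I_0$, and it is negative on at least one well.

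Choose nonzero smooth functions $p_j\ge0$, each supported on a compact interval inside $I_j$. Consider $m+\sum\varepsilon_jp_j$, for $\varepsilon$ in a fixed cube so small that the wells and barriers do not change. We take $\lambda$ real and large. All estimates below are uniform in $\varepsilon$.

Write $\psi^-=r(\sin\theta,\cos\theta)^T$, with $\theta=0$ to the left of the support. Then
\[
\theta_x=\lambda(g\cos^2\theta+h\sin^2\theta).
\]
The number $\lambda$ is an eigenvalue exactly when $\Theta:=\theta(+\infty)$ lies in $\frac\pi2+\pi\mathbb Z$. Differentiating $r^2\delta\theta=\chi\,\delta\varphi-\varphi\,\delta\chi$ in $x$ gives
\[
r(+\infty)^2\,\delta\Theta=\int\left[\delta(\lambda g)\chi^2+\delta(\lambda h)\varphi^2\right].
\]
Hence $\partial\Theta/\partial\varepsilon_j>0$. At an eigenvalue, integration of $(\varphi\chi)_x$ gives
\begin{equation}
\tau:=\int g\chi^2=\int h\varphi^2,\qquad\text{and so}\qquad \partial_\lambda\Theta=2\tau/r(+\infty)^2 .
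\label{tau}
\end{equation}
We will find an eigenvalue with $\tau=0$, using three estimates.

(a) \emph{On a well, $r$ changes by a factor $e^{o(\lambda)}$.} For $\eta>0$ put
\[
u=\sqrt{(|h|+\eta)/(|g|+\eta)},\qquad H=u\varphi^2+\chi^2/u.
\]
Then $|H_x|\le(\lambda|ug-h/u|+|u_x/u|)H\le(C\lambda\sqrt\eta+C_\eta)H$, and $\eta$ is arbitrary.

(b) \emph{If $\varphi\chi\le0$ at the left end of a barrier, then $r$ grows across it by a factor at least $e^{c\lambda}$.} On the barrier,
\[
(\varphi\chi)_x=-\lambda(|g|\chi^2+h\varphi^2),\qquad (r^2)_x=-2\lambda(|g|+h)\varphi\chi .
\]
So $\varphi\chi$ stays nonpositive and $r$ is nondecreasing. The quantity $H=r^2-2\varphi\chi$ lies between $r^2$ and $2r^2$, and it satisfies $H_x\ge c\lambda H$ on a fixed subinterval. This proves (b). Symmetrically, if $\varphi\chi\ge0$ at the right end, then $r$ grows by the same factor from right to left.

(c) \emph{At a point $x\le+\infty$ outside the supports of the $p_j$,}
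\[
\theta(x;\varepsilon)=\theta(x;0)+\lambda\sum_{\operatorname{supp}p_j<x}A_j(\varepsilon_j)+O(1),
\]
\emph{where $A_j(0)=0$ and $c\le A_j'\le C$.} On the support of $p_j$, define $\hat\theta$ by $\tan\hat\theta=\sqrt{h/g}\tan\theta$ and $|\hat\theta-\theta|<\pi/2$. It satisfies $\hat\theta_x=\pm\lambda\sqrt{gh}+O(1)$, with the sign of the well. For both signs, $\pm\int\sqrt{gh}$ has a positive derivative in $\varepsilon_j$, and $A_j$ is its increment. On the remaining intervals, the flow of $\theta$ is independent of $\varepsilon$, preserves order and commutes with the shift by $\pi$. There it changes the difference of two angles by less than $\pi$. This proves (c). The same argument applies to $\psi^+$, starting from the right.

Fix a large $\lambda$, and fix $\Theta_*\in\frac\pi2+\pi\mathbb Z$ within $\pi$ of $\Theta|_{\varepsilon=0}$. Select a well $I_j$. By (c), we can make the following choices with all $\varepsilon_i=O(1/\lambda)$:
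\begin{itemize}
\item choose $\varepsilon_0,\dots,\varepsilon_{j-1}$ in turn so that $\varphi^-\chi^-\le0$ at the right end of each $I_i$ with $i<j$;
\item choose $\varepsilon_q,\dots,\varepsilon_{j+1}$ in turn so that $\varphi^+\chi^+\ge0$ at the left end of each $I_i$ with $i>j$;
\item choose $\varepsilon_j$ so that $\Theta=\Theta_*$.
\end{itemize}
Then $\psi^-$ is an eigenfunction, proportional to $\psi^+$. Let $r_*$ be the maximum of $r$ on $I_j$. By (a) and (b), $r\le r_*e^{-c\lambda}$ on all the other wells. On the support of $p_j$, we have $r\ge r_*e^{-o(\lambda)}$, and $|\theta_x|$ lies between $c\lambda$ and $C\lambda$. So both $\int_{I_j}|g|\chi^2$ and $\int_{I_j}|h|\varphi^2$ are at least $r_*^2e^{-o(\lambda)}$.

Now $g$ is positive only on the positive wells, and $h$ is negative only on the negative wells. If $I_j$ is a negative well, the first formula for $\tau$ in (\ref{tau}) gives $\tau<0$. If $j=0$, the second gives $\tau>0$.

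Join these two values of $\varepsilon$ by a segment. At each point of the segment, correct $\varepsilon_0$ so that $\Theta=\Theta_*$. By (c) and $\partial\Theta/\partial\varepsilon_0>0$, the correction exists, is unique, is $O(1/\lambda)$, and is continuous. It vanishes at the two ends. Hence $\tau=0$ at some point $\varepsilon^*$ of the corrected path. At that point, $a=r(+\infty)\cos\Theta$ has a multiple zero at $\lambda$, while $\partial a/\partial\varepsilon_0\ne0$.

Keep $\varepsilon_i=\varepsilon_i^*$ for $i\ge1$. By the implicit function theorem, the nearby zeros $\lambda'$ of $a$ are given by $\varepsilon_0-\varepsilon_0^*=F(\lambda')$. Here $F$ is holomorphic, is real on the real axis, and vanishes at $\lambda$ to a finite order of at least $2$. For small real $\varepsilon_0-\varepsilon_0^*$ of a suitable sign, this equation has a simple non-real root $\lambda_0$ close to $\lambda>0$. It satisfies (i), and (ii) holds with $p=p_0$. The perturbation of $m$ is as small as we wish, since $\lambda$ is arbitrarily large.
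\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $m$ be a solution. By (\ref{V}), the vector $D\psi^--V\psi^-$ solves $\psi_x=\lambda U\psi$. It vanishes to the left of the support, so it is identically zero. For large $x$, $\varphi^-$ is constant and $\chi^-=a+\frac12\lambda k_2\varphi^-e^{-x}$. Letting $x\to+\infty$, we obtain $Da=V_{22}(+\infty)\,a$. Hence a simple zero $\lambda(y,t)$ of $a$ is a $C^1$ solution of
\begin{equation}
\lambda_t=\lambda^{-2\ell}\lambda_y .
\label{hopf}
\end{equation}

Suppose that $\lambda_0=\lambda(y_0,0)$ satisfies $\lambda_0^{2\ell}\notin\R$, and put $Y=y+t\lambda^{-2\ell}$. The map $(y,t)\mapsto Y$ is a $C^1$ diffeomorphism from a neighborhood of $(y_0,0)$ in $\{t\ge0\}$ onto a neighborhood of $y_0$ in a closed half-plane. The half-plane is the upper or the lower one according to the sign of $\Imag\lambda_0^{-2\ell}$.

The vector field $\partial_t-\lambda^{-2\ell}\partial_y$ annihilates $\lambda$ and $Y$, but not $\bar Y$. So $\lambda$ is a holomorphic function of $Y$. Therefore $\lambda(y,0)$ is the boundary value of a function holomorphic in a half-disc centered at $y_0$, on a side determined by $\lambda_0$. (This is an elementary instance of \cite[Theorem 2.1]{Me}.)

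Now let $m_0\in\mathcal U$ violate (S) at $y_0$. By Lemma \ref{L2}, after adding an arbitrarily small function of $x$ we may assume that $m_0(\cdot,y_0)$ has properties (i) and (ii). Let $\lambda_*(y,s)$ be the zero of $a(\lambda;m_0(\cdot,y)+sp)$ near $\lambda_0$. By (ii), it is injective in $s$ for $(y,s)$ near $(y_0,0)$.

Let $\gamma(y)$ be smooth with bounded derivatives, zero for $y\le y_0$ and positive for $y>y_0$. For small $\sigma$, the data
\[
m_0(x,y)+\sigma\gamma(y)p(x)
\]
have the eigenvalue $\lambda_*(y,\sigma\gamma(y))$. For two different values of $\sigma$, these eigenvalues agree for $y\le y_0$ and differ for all $y>y_0$ close to $y_0$. If both data had solutions, both eigenvalues would be boundary values of functions holomorphic in one half-disc. By the reflection principle, two such functions that agree on a boundary segment are identical. This is a contradiction. So at most one small $\sigma$ gives solvable data. We conclude that the data with no $C^1$ solution on any interval $[0,T]$ are dense in $\mathcal U$.

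For an integer $k\ge1$, consider solutions on $\R^2\times[0,1/k]$ that are supported in $|x|\le k$ and whose first derivatives are bounded by $k$ and $k$-Lipschitz. Let $S_k\subset X_L$ be the set of their data. It is closed, by the Arzel\`a-Ascoli theorem. We have just shown that it has no interior point in $\mathcal U$. Hence $\mathcal U\cap\bigcup_kS_k$ is meagre. This set contains all data in $\mathcal U$ that have a solution with bounded derivatives up to order two. \qed

\medskip
Theorems \ref{T1} and \ref{T2} and Baire's theorem give the following corollary.

\begin{corollary}
Problem (\ref{H}) has a local smooth solution for all data in an open subset of $X_L$ if and only if all these data satisfy {\rm(S)}. In particular, it has one for all data in $X_L$ if and only if $k_1=0$.
\end{corollary}

{\bf Remark 2.} An exceptional set cannot be avoided in Theorem \ref{T2}. Suppose that $m_0$ extends holomorphically to a strip around the real $y$-axis, with bounded derivatives. Then $\tilde N_0$ can be chosen holomorphic near the real axis. For small $t$ we have $N^\sharp_{\bar\mu}=DN^\sharp=0$ on $|\mu|\le R$, and we may set $Q=P=0$ there. Steps 2 and 3 now apply without Lemma \ref{L1}, with $\Omega$ the dense set on which $\mu\neq0$ and $a\ne0$. So such data are solvable without any sign condition. They are dense in $X_L$, as one sees by convolving with Gaussians in $y$.

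\section{Conclusions and discussions}

We have shown that the Lax representation of the 2dgCH hierarchy solves its Cauchy problem, locally in time, for arbitrary smooth dependence on $y$ subject to (S). Formulas (\ref{dbar}), (\ref{gh}), (\ref{Xi}) and (\ref{m}) construct the solution from the data. We have also shown that (S) marks the limit of well-posedness. Beyond it, a dense set of data has non-real eigenvalues, equation (\ref{hopf}) for these eigenvalues is elliptic, and the solvable data form a dense but meagre set.

Our results concern smooth data with compact support in $x$ and the normalization $\partial_x^{-1}=\int_{-\infty}^x$. They do not cover peakons. We have not determined the maximal existence time or the least regularity needed in Theorem \ref{T1}, and we have not characterized the individual solvable data in $\mathcal U$.

\end{document}
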